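\documentclass[aps,prb,onecolumn,notitlepage,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Singularities and extrema of nonstabilizerness in non-Hermitian spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically how nonstabilizerness, or magic, behaves at the transitions of two $\mathcal{PT}$-symmetric spin chains in the thermodynamic limit. Earlier work placed the extrema of the second stabilizer R\'enyi entropy at or near these transitions. We prove that its singularities and its extrema generally lie in different places. In the Ising chain with non-Hermiticity $\gamma\ge3/5$, the magic density crosses the critical line with a finite slope and a $t^2\ln|t|$ singularity, where $t$ is the distance from the line. For fields $h\ge3J/2$ its maximum lies inside the paramagnet. Across the exceptional line it is analytic, with a quadratic zero. In the XX chain, the momentum-space magic has an explicit nonzero slope at every exceptional point and a singularity of exponent $3/2$. In real space the slope diverges logarithmically under arbitrarily weak generic damping, while the undamped case remains open. The real-space proofs use Lee--Yang zeros and remain valid at the gapless points.
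\end{abstract}
\maketitle

\section{Introduction}

Non-Hermitian Hamiltonians describe open systems conditioned on the absence of quantum jumps~\cite{Ashida2020}. Besides ordinary critical points, they have exceptional points, at which eigenvectors merge and a $\mathcal{PT}$-symmetric spectrum turns complex. Nonstabilizerness is the resource that a state offers beyond Clifford operations, and the stabilizer R\'enyi entropy $M_2$ makes it computable in many-body states~\cite{Leone2022}.

Moca, Sticlet, and D\'ora~\cite{Moca2025} brought the two subjects together. For a non-Hermitian Ising chain they found that $M_2$ vanishes on the exceptional line and peaks near the Ising line, with a shift that they described as slight. For a non-Hermitian XX chain they reported a real-space maximum and a momentum-space minimum on the exceptional line. They concluded that magic is extremal at exceptional points. Later studies treat an all-to-all model~\cite{Dowarah2026} and the skin effect~\cite{Liu2026}.

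Analytical results on singularities of magic have so far concerned Hermitian systems. The entropy of index $1/2$ is exactly solvable in the XY chain and has a cusp at criticality~\cite{Khasseh2026}. For $M_2$, linked-cluster series and scaling arguments predict the singularities of two-dimensional Ising models~\cite{Rajabpour2026}. To our knowledge, the singularities of $M_2$ in the chains of Ref.~\cite{Moca2025} have not been determined.

In this work we derive them and decide whether they are extrema. The Ising exceptional line is an extremum but not a singularity (Theorem~\ref{th:ep}). The Ising critical line is singular but generically not extremal (Theorems~\ref{th:crit} and~\ref{th:max}). The XX exceptional line is singular and not extremal in momentum space (Theorem~\ref{th:mom}), and the same holds in real space for generic damping (Theorem~\ref{th:real}). All statements concern rings in the thermodynamic limit, whereas the real-space simulations of Ref.~\cite{Moca2025} used finite open chains.

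\section{Stabilizer R\'enyi entropy}

Consider a ring with an even number $L$ of qubits. As in Ref.~\cite{Moca2025}, the ground state $|\psi\rangle$ is the right eigenvector whose energy has the lowest real part. For a Pauli string $P$, let $c_P=\langle\psi|P|\psi\rangle/\langle\psi|\psi\rangle$. Using natural logarithms, we define
\begin{equation}
M_2=-\ln\Big(2^{-L}\sum_P c_P^4\Big),\qquad m=\lim_{L\to\infty}M_2/L .
\end{equation}

Suppose that $|\psi\rangle=\sum_S r^{|S|}\phi(S)|S\rangle$ has real amplitudes and $\phi(\emptyset)=1$. Here $|S\rangle$ is the basis state with ones on the set $S$. On one site, $\frac12\sum_PP^{\otimes4}=\frac12(1+X^{\otimes4})(1+Z^{\otimes4})$. Its matrix element between four-bit strings $u,u'$ is one if $u$ has even weight and $u'$ is $u$ or its complement, and zero otherwise. These pairs form the extended Hamming code $\mathcal C_8$, a linear code with $1$, $14$, and $1$ words of weight $0$, $4$, and $8$. With $\mathcal C_2=\{00,11\}$, we obtain the known replica representation~\cite{Zhu2016,Rajabpour2026}
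\begin{equation}\label{eq:replica}
\frac{M_2}{L}=4p_2-p_8,\qquad
e^{Lp_d}=\sum_{w_1,\dots,w_L\in\mathcal C_d}\ \prod_{i=1}^d r^{|S_i|}\phi(S_i),
\end{equation}
where $S_i$ is the set of sites $j$ at which the $i$th bit of $w_j$ is one.

Call $\phi$ \emph{stable} if $\Phi(z)=\sum_S\phi(S)\prod_{j\in S}z_j$ has no zero with all $|z_j|<1$. The pointwise product of two stable functions is stable~\cite{Asano1970,Hinkkanen1997}; Ref.~\cite{Wong2026} applies such contractions to quantum states. Let $r_0\approx0.516$ solve $14r_0^4+r_0^8=1$. The function equal to $r_0^{|w|}$ on $\mathcal C_d$ and zero elsewhere is stable by the triangle inequality. Multiply $L$ copies of it by $d$ copies of a stable $\phi$, regarding both products as functions of $dL$ bits. It follows that $e^{Lp_d}$ has no zero for $|r|<r_0$. Factorizing this polynomial, of degree at most $dL$, gives
\begin{equation}\label{eq:series}
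p_d=\sum_{n\ge1}a_nr^n,\qquad |a_n|\le 8r_0^{-n}.
\end{equation}

We also use Markov's inequality~\cite{Borwein1995}: a polynomial $Q$ of degree $n$ on an interval of length $\ell$ satisfies $\max|Q'|\le(2n^2/\ell)\max|Q|$. Below, $C$ denotes constants independent of $L$, and $x_+=\max(x,0)$.

\section{Non-Hermitian transverse-field Ising model}

The Hamiltonian is
\begin{equation}
H=-J\sum_{j=1}^L\sigma^x_j\sigma^x_{j+1}+h\sum_{j=1}^L(\sigma^z_j+i\gamma\sigma^y_j),\qquad J,h>0,\quad\gamma\ge0 .
\end{equation}
Take $|0\rangle=(1,-1)^T/\sqrt2$ and $|1\rangle=-(1,1)^T/\sqrt2$, which is a Clifford change of basis, and let $X,Z$ be the Pauli matrices in this basis. The field term becomes $-h[(1-\gamma)|1\rangle\langle0|+(1+\gamma)|0\rangle\langle1|]$. For $\gamma<1$, conjugation by $\mathrm{diag}(1,r)$ on each site relates $H/J$ to $-\sum Z_jZ_{j+1}-\lambda\sum X_j$~\cite{Lu2024}, where
\begin{equation}
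r=\sqrt{\frac{1-\gamma}{1+\gamma}},\qquad \lambda=e^t=\frac hJ\sqrt{1-\gamma^2}.
\end{equation}
The ground state thus has amplitudes $r^{|S|}\phi(S)$, with $\phi$ the ground state of this Hermitian chain. The Ising line is $t=0$, or $\gamma_c=\sqrt{1-J^2/h^2}$, and the paramagnet is $t>0$. The exceptional line is $\gamma=1$.

Let $f$ be the single-flip amplitude $\phi(\{j\})$ for $L\to\infty$. The eigenvalue equation at $S=\emptyset$ gives
\begin{equation}\label{eq:f}
f=\frac{\bar\omega-1}{\lambda},\qquad \bar\omega=\frac1\pi\int_0^\pi\omega_k\,dk,\qquad \omega_k=\sqrt{1+\lambda^2-2\lambda\cos k}.
\end{equation}
Its critical value is $f_c=4/\pi-1$.

\begin{theorem}\label{th:crit}
For $r\le1/2$, that is $3/5\le\gamma<1$, the density $m$ exists for all $h$. As $t\to0$ from either side,
\begin{equation}\label{eq:main}
m=m_c(r)+A(r)\,t+B(r)\,t^2\ln\frac1{|t|}+O(t^2),
\end{equation}
uniformly in $r$. The three coefficients are analytic on $[0,1/2]$. Up to corrections $O(r^4)$,
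\begin{equation}\label{eq:leading}
m_c=4f_c^2r^2,\qquad A=4f_c(1-f_c)r^2,\qquad B=\frac{4f_c}{\pi}r^2 .
\end{equation}
\end{theorem}

The magic density therefore has no cusp at the transition. Its slope there is $A/h$ along a cut at fixed $\gamma$, and $-(rm_c'+\gamma A)/(1-\gamma^2)$ along a cut at fixed $h>5J/4$. By analyticity and Eq.~\eqref{eq:leading}, each slope and $B$ vanish for at most finitely many $r\in(0,1/2]$, and for none when $r$ is small. Apart from these possible values, the Ising line is a singularity and is not a local extremum.

\begin{theorem}\label{th:max}
For $r\le1/2$,
\begin{equation}\label{eq:bounds}
4\ln(1+r^2f^2)-\ln(1+14r^4f^3+r^8f^6)\le m\le\frac{4r^2f^2}{1-r^2}.
\end{equation}
For every $h\ge3J/2$, one has $m<0.052$ throughout $\gamma_c\le\gamma<1$, whereas $m>0.076$ at $\gamma=3/5$. Moreover, uniformly in $0\le\gamma<1$, every limit point of $M_2/L$ equals $-\ln(1-\gamma^2+\gamma^4)+O(J/h)$.
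\end{theorem}

This covers the cut $h=1.5J$ on which Ref.~\cite{Moca2025} noticed a shift of the peak. At large field the shift is not small. The maximum tends to $\gamma=1/\sqrt2$ and has height $\ln(4/3)$, while $\gamma_c\to1$ and the critical value falls as $f_c^2J^2/h^2$.

\begin{theorem}\label{th:ep}
Fix $h/J$ and let $L\to\infty$ through multiples of four. Then $m$ exists and is analytic in $\gamma$ in a two-sided neighborhood of $\gamma=1$, where
\begin{equation}
m=\frac{h^2}{4J^2}(1-\gamma)^2+O(|1-\gamma|^3).
\end{equation}
\end{theorem}

To prove these results, we embed the ground states in a convex family on which Eq.~\eqref{eq:series} holds. Markov's inequality then controls derivatives inside the family without any need for a spectral gap.

\subsection{A convex family of stable states}

Let $\partial S\subset\{1,\dots,L\}$ be the set of domain walls, meaning those $x$ for which exactly one of the sites $x-1$, $x$ lies in $S$. For an odd function $F(k)$ on the momenta $k=\pm\pi/L,\pm3\pi/L,\dots$, put
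\begin{equation}\label{eq:pf}
\phi(S)=\operatorname{Pf}\,[f_L(y-x)]_{x<y\in\partial S},\qquad f_L(x)=\frac1L\sum_kF(k)\sin kx .
\end{equation}
Introduce antiperiodic fermions by $Z_{x-1}Z_x=1-2c_x^\dagger c_x$ and $X_x=(c_x^\dagger-c_x)(c_{x+1}^\dagger+c_{x+1})$, as in the standard solution~\cite{Pfeuty1970}. Equation~\eqref{eq:pf} is then the BCS state with amplitudes $(1,F(k))$ for the pair $\pm k$ to be empty or occupied. On this two-dimensional space,
\begin{equation}\label{eq:blocks}
\sum_jZ_jZ_{j+1}\to2\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\sum_jX_j\to2\begin{pmatrix}-\cos k&\sin k\\ \sin k&\cos k\end{pmatrix}.
\end{equation}
The ground state has $F=(\omega_k-1+\lambda\cos k)/(\lambda\sin k)$.

To each probability measure $\nu$ on $q\in[0,1]$ we associate the state $\phi_\nu$ with
\begin{equation}\label{eq:family}
F(k)=\int\frac{2q\sin k\;d\nu(q)}{1-2q\cos k+q^2},\qquad
f_L(x)=\int\frac{q^x+q^{L-x}}{1+q^L}\,d\nu(q)\quad(0<x<L).
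\end{equation}
We write $q=e^{-\kappa}$ and denote the unit atom at $\kappa$ by $\delta_\kappa$.

The ground states belong to this family. As a function of complex $\cos k$, their ratio $F/\sin k$ behaves as $-1/\cos k$ at infinity. It has a cut on $[\cosh t,\infty)$ and, for $t>0$, a pole at $1$. Cauchy's formula gives Eq.~\eqref{eq:family} with the probability measure
\begin{equation}\label{eq:nut}
d\nu_t=(1-e^{-t})_+\,\delta_0+e^{-t/2}\Big(1-\frac{\sinh^2(t/2)}{\sinh^2(\kappa/2)}\Big)_+^{1/2}d\nu_c,
\qquad d\nu_c=\frac{d\kappa}{\pi\cosh(\kappa/2)} .
\end{equation}
In particular $f=\int q\,d\nu_t$, and $\|\nu_t-\nu_c\|=O(|t|)$ in total variation.

\begin{lemma}\label{le:stable}
Every $\phi_\nu$ is stable.
\end{lemma}

The proof builds the state from ferromagnetic layers by a Stieltjes continued fraction. Related links between layered Ising models and spectral measures appear in Ref.~\cite{Chelkak2019}.

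\begin{proof}
For $K\ge0$, both $e^{KZ_iZ_j}$ and $e^{KX_j}$ preserve stability. Up to a constant, the first multiplies $\phi$ by the two-site function with the stable polynomial $1+e^{-2K}(z_i+z_j)+z_iz_j$. The second composes $\Phi$ with an automorphism of the disc in $z_j$ and multiplies it by $1+z_j\tanh K$. By Eq.~\eqref{eq:blocks}, $e^{K\sum ZZ}$ multiplies $F$ by $e^{-4K}$, and $e^{K\sum X}$ multiplies the dual amplitude
\[
F^*=\frac{1-F\tan(k/2)}{\tan(k/2)+F}
\]
by $e^{-4K}$. Note that $F^{**}=F$.

Let $\nu$ have finitely many atoms. Define its degree by counting atoms in $0<q<1$ twice, an atom at $q=1$ once, and an atom at $q=0$ not at all. We show by induction on the degree that both $F$ and $F^*$ give stable states. In degree zero, their polynomials are $1+\prod z_j$ and $\prod(1+z_j)$.

Otherwise write $F=a\tilde F$ with $0<a\le1$, where $\tilde F$ has $n$ atoms $q_i>0$ whose weights $u_i$ sum to one. Set $s=\tan^2(k/2)$ and $\sigma_i=(1-q_i)^2/(1+q_i)^2$. Then $\tilde F=G\tan(k/2)$ and $\tilde F^*=G^*\tan(k/2)$, with
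\[
G=\sum_{i=1}^n\frac{u_i(1-\sigma_i)}{s+\sigma_i},\qquad G^*=-1+\frac{1+s}{s(1+G)} .
\]
The zeros of $1+G$ are $s=-1$, which cancels in $G^*$, and one point between each pair of neighboring poles. At these $n-1$ points $G^*$ has positive residues, because $G'<0$. It has one further pole, at $s=0$ and with positive residue, exactly when no $\sigma_i$ vanishes. Also $G^*(\infty)=0$ and $G^*(-1)=-1-1/G'(-1)>-1$.

Thus $\tilde F^*$ comes from a nonnegative measure of mass below one, which we complete by an atom at $q=0$. Its degree is lower by one, so $\tilde F^*$ and $\tilde F$ give stable states. The two operations above, with $e^{-4K}=a$, turn these into the states of $F^*$ and $F$. General $\nu$ follow by weak approximation and Hurwitz's theorem, since $\Phi(0)=1$.
\end{proof}

The same states have a transfer matrix along the chain. For finitely many atoms $q_i$ of weight $u_i$, take one fermion mode $b_i$ per atom and define
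\[
T_0=\prod_iq_i^{b_i^\dagger b_i},\qquad \chi=\sum_i\sqrt{u_i}\,(b_i+b_i^\dagger),\qquad T_1=\chi T_0\chi .
\]
We have $\chi^2=1$ and $\Tr(\chi T_0^x\chi T_0^{L-x})/\Tr T_0^L=f_L(x)$. By Wick's theorem, $\phi_\nu(S)=\Tr\prod_jT_{1_S(j)}/\Tr T_0^L$, where $1_S$ is the indicator of $S$. Hence
\begin{equation}\label{eq:transfer}
e^{Lp_d}=\frac{\Tr\mathbb T^L}{(\Tr T_0^L)^d},\qquad
\mathbb T=\sum_{w\in\mathcal C_d}r^{|w|}\,T_{w_1}\otimes\dots\otimes T_{w_d},
\end{equation}
where $w_i$ are now the bits of $w$. For $r\ge0$, the matrix $\mathbb T$ is positive semidefinite.

\subsection{Thermodynamic limit and linear response}

Let $p(\nu)$ stand for $p_2$ or $p_8$ in the state $\phi_\nu$, and define the response
\[
R_\nu(\kappa)=\partial_\epsilon\,p\big((1-\epsilon)\nu+\epsilon\delta_\kappa\big)\big|_{\epsilon=0}.
\]

\begin{lemma}\label{le:response}
For $|r|\le0.51$, both $p$ and $R$ converge as $L\to\infty$. The following bounds hold for all $L$ and in the limit, with $C$ independent of $r$ and of the measures. First,
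\begin{equation}\label{eq:R1}
|R_\nu|\le C,\qquad \Big|p(\nu')-p(\nu)-\int R_\nu\,d(\nu'-\nu)\Big|\le C\|\nu'-\nu\|^2 .
\end{equation}
Second, for $0\le r\le1/2$ and $|\kappa-\kappa'|\le\eta\le1/2$, the increment $I_\nu=R_\nu(\kappa)-R_\nu(\kappa')$ obeys
\begin{equation}\label{eq:R2}
|I_\nu|\le C\eta\ln^2\eta,\qquad |I_\nu-I_{\nu'}|\le C\|\nu-\nu'\|\,\eta\ln^4\eta .
\end{equation}
\end{lemma}

\begin{proof}
We begin at finite $L$. For probability measures $\mu,\mu'$, consider
\[
\nu_{s,\epsilon}=(1-\epsilon)[(1-s)\mu+s\mu']+\epsilon\delta_\kappa,\qquad 0\le s,\epsilon\le1 .
\]
The amplitude $\phi_\nu(S)$ has degree $|\partial S|/2\le|S|$ in $\nu$. Therefore $a_n$ has degree at most $n$ in each of $s$ and $\epsilon$. By Lemma~\ref{le:stable}, it obeys Eq.~\eqref{eq:series} on the whole square. Markov's inequality now bounds $\partial_\epsilon p$ and $\partial_s\partial_\epsilon p$ uniformly for $|r|\le0.51$.

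Two measures at distance $\theta$ can be written as $(1-\theta)\mu+\theta\mu'$ and $(1-\theta)\mu+\theta\mu''$. It follows that $|R_\nu|\le C$ and $|R_\nu-R_{\nu'}|\le C\|\nu-\nu'\|$. Next, $p$ is a smooth function of the numbers $f_L(x)$, which are linear in $\nu$. Hence $\int R_\nu\,d\nu=0$, and the derivative of $p$ along the segment from $\nu$ to $\nu'$ is $\int R\,d(\nu'-\nu)$. Integration gives Eq.~\eqref{eq:R1}.

Now take $r\ge0$ and raise the $\kappa$ of one atom by at most $\eta$. The new $T_0$ lies between $e^{-\eta}T_0$ and $T_0$, so the new $\mathbb T$ lies between $e^{-d\eta}\mathbb T$ and $\mathbb T$. By monotonicity of eigenvalues and Eq.~\eqref{eq:transfer}, $p$ changes by at most $d\eta$. By weak approximation, this holds even if the rest of the measure is not atomic. The values of $p(\nu_{s,\epsilon})$ at $\kappa$ and $\kappa'$ thus differ by at most $8\eta$ on the square.

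Truncate the series of this difference at order $C|\ln\eta|$. For $r\le1/2$, the tail and its derivatives $\partial_\epsilon$ and $\partial_s\partial_\epsilon$ are $O(\eta)$. Markov's inequality, applied once or twice to the remaining polynomial, gives Eq.~\eqref{eq:R2}.

For finitely many atoms and $r>0$, Eq.~\eqref{eq:transfer} gives $p\to\ln\|\mathbb T\|$. For general $\nu$, round $\kappa$ up to a multiple of $\eta$ if $\kappa\le1/\eta$, and to infinity otherwise. Integrating $R$ along the segment between the two measures shows that $p$ changes by at most $C\eta\ln^2\eta+C\nu(1/\eta<\kappa<\infty)$. This is uniform in $L$, so the limit exists for $0\le r\le1/2$.

By Vitali's theorem each $a_n$ converges. Since $a_n$ has bounded degree in $\epsilon$, its derivative converges too. Thus $R$ converges, and all the bounds pass to the limit. The same argument shows that $p(\nu)$ and $R_\nu$ are the limits of their values on the rounded measures.
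\end{proof}

From here on, $p$ and $R$ denote the limits unless $L$ is mentioned.

\subsection{The Ising line}

\begin{lemma}\label{le:slope}
Uniformly for $0\le r\le1/2$, $R_{\nu_c}(\kappa)=R_{\nu_c}(0)-b(r)\kappa+O(\kappa^{4/3})$ as $\kappa\to0$. The function $b$ is analytic on $[0,1/2]$, and its Taylor series at $r=0$ can be computed order by order.
\end{lemma}

\begin{proof}
First let $\nu$ have finitely many atoms, all with $\kappa_i\ge\Delta$, where $\Delta\le1/4$. Add a mode with complex $|\kappa|\le\Delta/2$ and weight $\epsilon=\sin^2\vartheta$, with complex $|\vartheta|\le1$. The matrix $\mathbb T$ conserves the fermion parity of each tensor factor, and we restrict it to the sector where all parities are even.

In this sector the new mode cannot be the only occupied mode of a factor. The $w=0$ term is therefore diagonal, with a simple eigenvalue $1$ and all others of modulus at most $e^{-\Delta/2}$. The remaining terms have norm $O(|r|)$. Hence there is an absolute $c>0$ such that, for $|r|\le c\Delta$, the perturbed eigenvalue $\Lambda$ is analytic in $(r,\vartheta,\kappa)$ and $|\ln\Lambda|\le1$.

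For real $\vartheta$, positive $\kappa$, and small enough $r>0$, we have $\Lambda=\|\mathbb T\|$. So $R_\nu(\kappa)$ and $\frac12\partial_\vartheta^2\ln\Lambda|_{\vartheta=0}$ have the same Taylor coefficients in $r$. By Cauchy's estimate, the $n$th coefficient extends to $|\kappa|\le\Delta/2$ and is bounded there by $(c\Delta)^{-n}$.

Truncate the series in $r$ at order $C|\ln\Delta|$, using the bounds of Lemma~\ref{le:response} for the tail. Then truncate the series in $\kappa$ at order $C\ln^2\Delta$. For every $0\le r\le1/2$, this gives a polynomial in $\kappa$ within $\Delta^4$ of $R_\nu$ on $[0,\Delta/4]$. By Eq.~\eqref{eq:R2}, it varies there by at most $C\Delta\ln^2\Delta$. Markov's inequality bounds its second derivative by $C\Delta^{-1}\ln^{10}\Delta$. For $D_\nu(\kappa)=[R_\nu(0)-R_\nu(\kappa)]/\kappa$, we obtain
\begin{equation}\label{eq:D}
|D_\nu(\kappa)-D_\nu(\kappa')|\le C\Delta\ln^{10}\Delta,\qquad \Delta^2/2\le\kappa'\le\kappa=\Delta^2 .
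\end{equation}
By rounding, this holds for every measure supported on $\kappa\ge\Delta$.

The mass of $\nu_c$ below $\Delta$ is at most $\Delta/\pi$. By Eq.~\eqref{eq:R2}, moving this mass to $\Delta$ changes each term of Eq.~\eqref{eq:D} by at most $C\Delta\ln^4\Delta$. So Eq.~\eqref{eq:D} also holds for $\nu_c$, and its right side is $O(\kappa^{1/3})$. Summing over dyadic scales gives $D_{\nu_c}(\kappa)=b+O(\kappa^{1/3})$.

Finally, $D_{\nu_c}(2^{-j-1})-D_{\nu_c}(2^{-j})$ is analytic in $|r|\le0.51$. It is bounded by $C2^j$ on this disc and by $C2^{-j/3}$ on $[0,1/2]$. The two-constants theorem~\cite{Ransford1995} bounds it by $C2^{j(1-4\varpi/3)}$, where $\varpi(r)$ is the harmonic measure of the segment in the slit disc. The dyadic sum therefore converges uniformly on the complex neighborhood $\varpi>4/5$ of the segment. This proves the statements about $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
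Put $R=R_{\nu_c}$ and $\tilde R=R-R(0)$, so that $\int\tilde R\,d\nu_c=-R(0)$. By Eq.~\eqref{eq:R1},
\[
p(\nu_t)-p(\nu_c)=\int\tilde R\,d(\nu_t-\nu_c)+O(t^2).
\]
We insert Eq.~\eqref{eq:nut}. The atom does not contribute, since $\tilde R(0)=0$. The factor $e^{-t/2}$ contributes $tR(0)/2+O(t^2)$, and the range $\kappa<2|t|$ contributes $O(t^2)$. For $\kappa>2|t|$, the square root equals $1-\sinh^2(t/2)/[2\sinh^2(\kappa/2)]+O(t^4/\kappa^4)$. Lemma~\ref{le:slope} then gives
\[
p(\nu_t)-p(\nu_c)=\frac{R(0)}2\,t+\frac{b}{2\pi}\,t^2\ln\frac1{|t|}+O(t^2).
\]
Forming $4p_2-p_8$ proves Eq.~\eqref{eq:main}. At lowest order, $m=4r^2(\int q\,d\nu)^2+O(r^4)$. Its response at $\nu_c$ is $8r^2f_c(e^{-\kappa}-f_c)$, which yields Eq.~\eqref{eq:leading}.
\end{proof}

\subsection{Position of the maximum}

\begin{proof}[Proof of Theorem~\ref{th:max}]
By the Trotter formula, the ground-state amplitudes are limits of marginals of ferromagnetic Ising measures. They therefore obey $\phi(S\cup S')\phi(S\cap S')\ge\phi(S)\phi(S')$, since this inequality is preserved under taking marginals~\cite{Karlin1980}. Together with spin-flip symmetry and $f_L(1)\ge f$, it gives $f^{|S|}\le\phi(S)\le1$. With $W_2(r)=1+r^2$ and $W_8(r)=1+14r^4+r^8$, we get for all $L$
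\begin{equation}\label{eq:crude}
\ln W_d(rf)\le p_d\le\ln W_d(r).
\end{equation}
Since $\bar\omega\ge\lambda$, we have $r(1-f)\le r/\lambda\le J/h$. The identity $4\ln W_2(r)-\ln W_8(r)=-\ln(1-\gamma^2+\gamma^4)$ then proves the last claim.

Now let $r\le1/2$. For atomic $\nu$, the matrix $\mathbb T$ of $(1-\epsilon)\nu+\epsilon\delta_\kappa$ is a polynomial in $q=e^{-\kappa}$ with positive semidefinite coefficients. Its norm is convex in $q$, and independent of $q$ at $\epsilon=0$. Hence $R_\nu$ is convex in $q$.

It follows that $p$ does not decrease along the segment from $\nu$ to the measure on $q\in\{0,1\}$ with the same mean. By rounding, the resulting upper bound applies to $\nu_t$. The two-point measure has $\phi(S)=f^{|\partial S|/2}$. Thus $e^{p_d}\le\Lambda_d$, where $\Lambda_d$ is the Perron root of the matrix $f^{|w-w'|/2}r^{|w'|}$ on $\mathcal C_d$, and $|w-w'|$ is the Hamming distance.

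For $d=2$, the relation $(\Lambda_2-1)(\Lambda_2-r^2)=r^2f^2$ and $m\le4p_2$ give the upper bound in Eq.~\eqref{eq:bounds}. For $d=8$, apply the matrix to the positive vector $f^{|w|/4}$. The ratios of output to input at $|w|=0,4,8$ are
\[
y_0=1+14r^4f^3+r^8f^6,\quad y_4=f+r^4(1+12f^2+f^4)+r^8f^3,\quad y_8=f^2+14r^4f+r^8 .
\]
For $r\le1/2$ and $f\le1$,
\begin{align*}
y_0-y_4&=(1-f)[1-r^4(1+f+13f^2-f^3)-r^8f^3(1+f+f^2)]\ge0,\\
y_0-y_8&=(1-f^2)[1-14r^4f-r^8(1+f^2+f^4)]\ge0 .
\end{align*}
Hence $\Lambda_8\le y_0$. With Eq.~\eqref{eq:crude} for $p_2$, this gives the lower bound.

Since $\bar\omega$ is convex in $\lambda$ and equals one at $\lambda=0$, $f$ is nondecreasing in $\lambda$. For $h\ge3J/2$ and $\gamma\ge\gamma_c$, we have $f\le f_c$ and $\gamma\ge\sqrt5/3$. So $m\le2f_c^2(3/\sqrt5-1)<0.052$.

At $\gamma=3/5$ we have $r=1/2$ and $\lambda\ge6/5$. Parseval's identity for $(1-e^{ik}/\lambda)^{1/2}$ gives $\bar\omega\ge\lambda+1/(4\lambda)$, so $f\ge0.34$. Then
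\[
(1+f^2/4)^4-1.08\,y_0\ge f^2(1-0.945f+0.375f^2)-0.08>0,
\]
because the middle expression increases with $f$ and is positive at $0.34$. Therefore $m>\ln1.08>0.076$.
\end{proof}

\subsection{The exceptional line}

\begin{proof}[Proof of Theorem~\ref{th:ep}]
At $\gamma=1$ the ground state is a product stabilizer state~\cite{Moca2025}. For $\gamma\ne1$, the similarity transformation holds with $r=\xi/\lambda$ and $\xi=h(1-\gamma)/J$. For $\gamma>1$, $\lambda$ is imaginary. We work in the disc $|\lambda|\le1/2$.

There $\omega_k=(1-\lambda e^{ik})^{1/2}(1-\lambda e^{-ik})^{1/2}$ has positive real part. In each spin-flip sector, the quasiparticle vacuum thus has the lowest real energy. By Poisson summation, the odd vacuum lies above the even one by $-4JL\sum_{n=1,3,\dots}\hat\omega(nL)$. Here $\hat\omega(x)=\lambda^x\sum_{j\ge0}\beta_j\beta_{j+x}\lambda^{2j}$, and $\beta_j$ are the Taylor coefficients of $\sqrt{1-z}$. The $j=0$ term dominates. It is negative when $\lambda$ is real or imaginary and $x$ is a multiple of four.

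The ground state is therefore the analytic continuation of Eq.~\eqref{eq:pf}. Changing the sign of $\lambda$ multiplies $\phi(S)$ by $(-1)^{|S|}$. So the amplitudes $r^{|S|}\phi(S)$ are real, and Eq.~\eqref{eq:replica} applies.

Use Wick's theorem without cancelling adjacent factors $\chi^2$. This expresses $\phi(S)$ as a principal Pfaffian of one $2L\times2L$ antisymmetric matrix $\mathsf K$. Site $j$ carries the two positions $j$ and $j+1$, and the entries above the diagonal are $f_L(y-x)$, with $f_L(0)=f_L(L)=1$. This identity extends analytically in $\lambda$. Summing the Pfaffians gives
\[
\Phi(z)^2=\det(1+\mathsf Z\mathsf K),\qquad \mathsf Z=\bigoplus_jz_j\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The function $F=\lambda\sin k/(\omega_k+1-\lambda\cos k)$ is uniformly bounded and analytic in a strip around the real $k$ axis. Hence $f_L(x)$ decays exponentially in $\min(x,L-x)$, and $\|\mathsf K\|\le C$. Thus $C^{-|S|}\phi(S)$ is stable, and $|a_n(\lambda)|\le8(C/r_0)^n$.

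Each spin flip costs one order of perturbation theory in $\lambda$. For $n\le L/2$, we can therefore write $a_n=\lambda^n\tilde a_n(\lambda^2)$. The Schwarz lemma gives $|\tilde a_n|\le8(2C/r_0)^n$. The coefficients converge as $L\to\infty$ for positive $\lambda$ by Lemma~\ref{le:response}, and then throughout the disc by Vitali's theorem.

Consequently $p_d=\sum_n\xi^n\tilde a_n(\lambda^2)$ near $\gamma=1$. Both $\xi$ and $\lambda^2$ are polynomials in $\gamma$, so $m$ is analytic. Finally, $f=\lambda/4+O(\lambda^3)$ gives $m=\xi^2/4+O(|1-\gamma|^3)$.
\end{proof}

\section{Non-Hermitian XX model}

The second model of Ref.~\cite{Moca2025} is the Jordan--Wigner image of
\begin{equation}
H=\sum_j[J+i(-1)^j\delta](c_j^\dagger c_{j+1}+\text{H.c.})+2g\sum_j(-1)^jc_j^\dagger c_j ,
\end{equation}
with $J,\delta,g>0$. On a ring, the modes $k\in[0,\pi)$ and $k-\pi$ form a block
\[
H_k=2(g\tau^x+i\delta\sin k\,\tau^y+J\cos k\,\tau^z),
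\]
where $\tau^{x,y,z}$ are Pauli matrices. Its energies are $\pm2E$, with
\[
E^2=\rho^2\cos^2k+\zeta,\qquad \rho=\sqrt{J^2+\delta^2},\qquad \zeta=g^2-\delta^2 .
\]
The exceptional line is $g=\delta$. We vary $g$ at fixed $J$ and $\delta$.

Each block holds one particle, with Bloch vector $\mathbf n_k$. Put $N^2=g^2+J^2\cos^2k$. For $E^2\ge0$, the lower eigenvector has
\begin{equation}\label{eq:n}
\mathbf n_k=(-\sin\theta,0,\cos\theta),\qquad \theta=\alpha+\beta,\qquad
\alpha=\arctan\frac{J\cos k}{g},\qquad \beta=\arcsin\frac EN .
\end{equation}
For $E^2<0$, both energies have zero real part, and
\begin{equation}\label{eq:nbroken}
\mathbf n_k=\frac{(-J\cos k,\ \pm|E|,\ g)}{\delta\sin k}.
\end{equation}
We choose the same sign for all $k$, which makes $\mathbf n_k$ continuous.

\subsection{Real-space nonstabilizerness}

The ground state is Gaussian. Pauli strings are Majorana monomials, so in terms of the covariance matrix $\Gamma$~\cite{Collura2026},
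\[
\sum_Pc_P^4=\mathcal Z(\Gamma),\qquad \mathcal Z(\Gamma)=\sum_S(\det\Gamma_S)^2,
\]
where $\Gamma_S$ runs over the principal submatrices. We also consider the damped Gaussian state with covariance $v\Gamma$, $0<v\le1$, which results from equal fermion gain and loss. Its purity-normalized entropy~\cite{Leone2022} has density
\[
m_v=\ln(1+v^2)-\lim_{L\to\infty}L^{-1}\ln\mathcal Z(v\Gamma),
\]
and $m_1=m$. The factor $v$ acts as the fugacity introduced in Ref.~\cite{Khasseh2026b}.

\begin{theorem}\label{th:real}
The density $m_v$ exists for $0<v\le1$, and $m_v\to m$ uniformly in $g$ as $v\to1$. For $v<1$ and $g\to\delta$ from either side,
\begin{equation}\label{eq:log}
m_v(g)-m_v(\delta)=-[K(v)+o(1)]\,(g-\delta)\ln\frac1{|g-\delta|}.
\end{equation}
The coefficient $K$ is analytic in $|v|<1$ and positive for small $v>0$.
\end{theorem}

Thus, except possibly at isolated values of $v\in(0,1)$, the exceptional point is a point of vertical tangent and not an extremum.

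\begin{proof}
Barvinok proved that $\mathcal Z(Y)\ne0$ for every complex matrix with $\|Y\|<1$~\cite[Theorem 1.7]{Barvinok2020}. A related Lee--Yang theorem holds for Gutzwiller-projected states~\cite{Gutzwiller2026}. Along a rank-one direction of unit norm, $\mathcal Z$ is a polynomial of degree at most two, with no zero within distance $1-\|Y\|$. The gradient of $\ln\mathcal Z$ therefore has operator norm at most $2/(1-\|Y\|)$. By Cauchy's estimate, the second derivative in a direction $Y'$ is at most $C_v\|Y'\|\,\|Y'\|_1$ on the ball $\|Y\|\le v$, where $\|\cdot\|_1$ is the trace norm.

Write each determinant as a Grassmann integral. Each Taylor coefficient of $L^{-1}\ln\mathcal Z(v\Gamma)$ in $v$ is then a finite sum of connected diagrams with four-valent vertices. Each diagram is a Riemann sum, over loop momenta, of products of components of the continuous function $\mathbf n_k$. So it converges as $L\to\infty$. Cutting one line shows likewise that its gradient with respect to $\mathbf n_k$ converges uniformly to a continuous function of $k$.

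The gradient bound makes both power series converge uniformly on compact subsets of $|v|<1$. Hence $m_v$ exists for $v<1$. The inequality $v^{4L}\mathcal Z(\Gamma)\le\mathcal Z(v\Gamma)\le\mathcal Z(\Gamma)$ gives the claims at $v=1$.

Let $\mathbf d_k=\mathbf n_k(g)-\mathbf n_k(\delta)$. The estimates above give
\begin{equation}\label{eq:lin}
m_v(g)-m_v(\delta)=-\frac1\pi\int_0^\pi\boldsymbol\Sigma(k)\cdot\mathbf d_k\,dk+O\Big(\sup_k|\mathbf d_k|\int_0^\pi|\mathbf d_k|\,dk\Big),
\end{equation}
where the gradient $\boldsymbol\Sigma$, taken at $g=\delta$, is continuous in $k$ and analytic in $v$. Put $E_0=\rho|\cos k|$. For $E_0^2\le2|\zeta|$, Eqs.~\eqref{eq:n} and~\eqref{eq:nbroken} give $|\mathbf d_k|=O(|\zeta|^{1/2})$. Outside this window,
\[
\mathbf d_k=-\frac{\zeta}{2\delta E_0}\,(1,0,0)+O\big(|\zeta|+\zeta^2/E_0^3\big).
\]
The window and the error terms contribute $O(|\zeta|)$ to Eq.~\eqref{eq:lin}. The main term gives Eq.~\eqref{eq:log} with $K=-\Sigma_x(\pi/2)/(\pi\rho)$.

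It remains to find the sign at small $v$. With $G_{jl}=2\langle c_l^\dagger c_j\rangle-\delta_{jl}$,
\[
\ln\mathcal Z(v\Gamma)=v^4\sum_{j,l}\big[(\operatorname{Re}G_{jl})^4+(\operatorname{Im}G_{jl})^4\big]+O(v^8).
\]
The component $n_x$ enters only at even separations, where $G_{jl}\to(-1)^j\hat n(j-l)$ with $\hat n(j)=\pi^{-1}\int_0^\pi n_xe^{ikj}dk$. Therefore
\[
\Sigma_x(\pi/2)=4v^4\sum_{j\ \mathrm{even}}(-1)^{j/2}[\operatorname{Re}\hat n(j)]^3+O(v^8).
\]
The numbers $\operatorname{Re}\hat n(j)$ are the Fourier coefficients of the even part of $n_x$. This even part is $-gE/N^2$, which is negative for $k\ne\pi/2$. The sum is its threefold convolution evaluated at $\pi/2$, so it is strictly negative. Thus $K>0$ for small $v$.
\end{proof}

The constants in this proof diverge as $v\to1$. We have therefore not established Eq.~\eqref{eq:log} for the pure state.

\subsection{Momentum-space nonstabilizerness}

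In the momentum encoding of Refs.~\cite{Moca2025,Dora2025}, each block is Clifford equivalent to one qubit with Bloch vector $\mathbf n_k$ and a stabilizer ancilla. The magic per block is
\begin{equation}
\mathfrak m=\frac1\pi\int_0^\pi\mu_k\,dk,\qquad \mu_k=-\ln(1-n_x^2n_y^2-n_y^2n_z^2-n_z^2n_x^2).
\end{equation}
It does not depend on the signs chosen in Eq.~\eqref{eq:nbroken}.

\begin{theorem}\label{th:mom}
For all $J,\delta>0$, as $g\to\delta$,
\begin{equation}\label{eq:mom}
\mathfrak m(g)-\mathfrak m(\delta)=\frac{1}{\sqrt{J^2+\delta^2}}\Big[(4-2\sqrt3)(g-\delta)+\frac{16\sqrt2}{3\pi\sqrt\delta}\,(\delta-g)_+^{3/2}\Big]+O\big((g-\delta)^2\big).
\end{equation}
\end{theorem}

\begin{proof}
For $E^2\ge0$, we have $\mu_k=U(\theta)$ with $U(\theta)=-\ln[(7+\cos4\theta)/8]$. The map $k\to\pi-k$ reverses $\alpha$ and preserves $\beta$. Averaging over it replaces $\mu_k$ by
\[
\bar\mu_k=-\frac12\ln\frac{48+14\cos4\alpha\cos4\beta+\cos^24\alpha+\cos^24\beta}{64}.
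\]
Here $\cos4\beta=1-8y(1-y)$ with $y=E^2/N^2$. So $\bar\mu_k$ is analytic in $g$ near $\delta$, uniformly in $k$. Its integral is analytic and equals $\mathfrak m$ for $g\ge\delta$.

For $g<\delta$, the two integrands differ only where $E^2<0$. There $\bar\mu_k=\alpha^2+y+O(\zeta^2)$, whereas Eq.~\eqref{eq:nbroken} gives $\mu_k=\alpha^2-y+O(\zeta^2)$. The difference contributes
\[
\frac{2}{\pi\delta^2}\int(|\zeta|-\rho^2x^2)_+\,dx+O(|\zeta|^{5/2})=\frac{8|\zeta|^{3/2}}{3\pi\rho\delta^2}+O(|\zeta|^{5/2}),
\]
which is the second term of Eq.~\eqref{eq:mom}.

For the slope, differentiate the identity $g\cos\theta+J\cos k\sin\theta=\delta\sin k$ to obtain $\partial_g\theta=\cos\theta/E$. At $g=\delta$,
\[
\tan\frac\theta2=\frac{\rho\pm J}{\delta}\tan\frac{|k-\pi/2|}2 ,
\]
where $\pm$ is the sign of $\cos k$. Hence $|dk|/E=d\theta/(\rho\sin\theta)$ on each half of the zone. The two halves cover $0<\theta<\theta_\pm$, and $\theta_++\theta_-=\pi$ because $\rho^2-J^2=\delta^2$. Since $U'(\theta)\cot\theta$ is invariant under $\theta\to\pi-\theta$, they combine into
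\[
\partial_g\mathfrak m=\frac1{\pi\rho}\int_0^\pi U'(\theta)\cot\theta\,d\theta
=\frac4{\pi\rho}\int_0^\pi\frac{(1+\cos2\theta)\cos2\theta}{3+\cos^22\theta}\,d\theta=\frac{4-2\sqrt3}{\rho}.\qedhere
\]
\end{proof}

The slope never vanishes, so no exceptional point is a local minimum. The magic keeps decreasing on entering the broken phase. As an estimate, keeping only the two displayed terms of Eq.~\eqref{eq:mom} places the minimum at $1-g/\delta=\pi^2(2-\sqrt3)^2/32\approx0.02$. Such a small offset would account for the apparent minimum on the exceptional line in Ref.~\cite{Moca2025}.

\section{Conclusions}

We have obtained the local form of the magic density at the transitions of two non-Hermitian chains. At the Ising line its singular part is $t^2\ln(1/|t|)$, the same form as that of the ground-state energy. Its slope there is generically nonzero, and for $h\ge3J/2$ its maximum lies inside the paramagnet. The zero on the Ising exceptional line is quadratic and analytic. In the XX chain, the exceptional line produces a $3/2$ power in momentum space and a logarithmically divergent slope in the damped real-space state.

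These results replace the extremality criterion of Ref.~\cite{Moca2025}. Of the four features studied there, the zero on the Ising exceptional line is the only one that we find to be an exact extremum. In the other cases, within the ranges stated above, the transition is located by a singularity.

Three questions remain open. The expansion at the Ising line is proved only for $\gamma\ge3/5$. The logarithmic law for the XX chain is proved only for $v<1$, so the real-space maximum reported for the pure state is neither confirmed nor excluded. Finally, we have not proved that open chains have the same limiting densities as rings.

\begin{thebibliography}{99}
\bibitem{Ashida2020} Y. Ashida, Z. Gong, and M. Ueda, Adv. Phys. \textbf{69}, 249 (2020).
\bibitem{Leone2022} L. Leone, S. F. E. Oliviero, and A. Hamma, Phys. Rev. Lett. \textbf{128}, 050402 (2022).
\bibitem{Moca2025} C. P. Moca, D. Sticlet, and B. D\'ora, Nonstabilizerness as a diagnostic of criticality and exceptional points in non-Hermitian spin chains, arXiv:2510.17248.
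\bibitem{Dowarah2026} S. Dowarah and M. Kolodrubetz, Entanglement and magic transitions in an all-to-all non-Hermitian spin model, arXiv:2608.31064.
\bibitem{Liu2026} D. C. Liu, H. Li, and M. T. Batchelor, Many-body magic and the non-Hermitian skin effect in Hatano-Nelson chains, arXiv:2612.22390.
\bibitem{Khasseh2026} R. Khasseh, E. A. Ramirez Trino, and M. A. Rajabpour, Universal crossovers of stabilizer entropy beyond criticality, arXiv:2606.13810.
\bibitem{Rajabpour2026} M. A. Rajabpour, Quantum magic in the thermodynamic limit: Analytical theory and critical singularities in two dimensions, arXiv:2612.05339.
\bibitem{Zhu2016} H. Zhu, R. Kueng, M. Grassl, and D. Gross, The Clifford group fails gracefully to be a unitary 4-design, arXiv:1609.08172.
\bibitem{Asano1970} T. Asano, J. Phys. Soc. Jpn. \textbf{29}, 350 (1970).
\bibitem{Hinkkanen1997} A. Hinkkanen, Schur products of certain polynomials, Contemp. Math. \textbf{211}, 285 (1997).
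\bibitem{Wong2026} B. Wong, S. Bravyi, D. Gosset, and Y. Liu, Lee-Yang tensors and Hamiltonian complexity, arXiv:2602.03605.
\bibitem{Borwein1995} P. Borwein and T. Erd\'elyi, \emph{Polynomials and Polynomial Inequalities} (Springer, 1995).
\bibitem{Lu2024} C.-Z. Lu, X. Deng, S.-P. Kou, and G. Sun, Phys. Rev. B \textbf{110}, 014441 (2024).
\bibitem{Pfeuty1970} P. Pfeuty, Ann. Phys. (N.Y.) \textbf{57}, 79 (1970).
\bibitem{Chelkak2019} D. Chelkak, C. Hongler, and R. Mahfouf, Magnetization in the zig-zag layered Ising model and orthogonal polynomials, arXiv:1904.09168.
\bibitem{Ransford1995} T. Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, 1995).
\bibitem{Karlin1980} S. Karlin and Y. Rinott, J. Multivariate Anal. \textbf{10}, 467 (1980).
\bibitem{Collura2026} M. Collura, J. De Nardis, V. Alba, and G. Lami, Quantum \textbf{10}, 2036 (2026).
\bibitem{Khasseh2026b} R. Khasseh and M. A. Rajabpour, Fugacity-resolved stabilizer entropy in critical quantum chains, arXiv:2608.06995.
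\bibitem{Barvinok2020} A. Barvinok, Stability and complexity of mixed discriminants, arXiv:1806.05105.
\bibitem{Gutzwiller2026} \emph{Gutzwiller projection of spin-1/2 free-fermion states: Lee-Yang zeros, defect-gas field theory, and phase classification}, arXiv:2612.24724.
\bibitem{Dora2025} B. D\'ora and C. P. Moca, Phys. Rev. B \textbf{112}, 125427 (2025).
\end{thebibliography}
\end{document}
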